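\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}

\title{Bilinear virial identities from a transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bilinear virial identities of Planchon and Vega
for the nonlinear Schr\"odinger equation. In relative and centre of mass
variables, the product $u(x)\bar v(y)$ solves a transport equation, and the
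identities follow from two applications of the product rule. The argument
covers finite energy solutions, adapts to domains, and yields a Galilean
invariant a priori bound with the best constant.
\end{abstract}

\section{Introduction}

Virial identities are among the few sources of space-time bounds for large
solutions of the nonlinear Schr\"odinger equation. The identity of Lin and
Strauss \cite{LS} records how mass moves away from a fixed point. In
\cite{CKSTT} that point was replaced by a second copy of the mass density.
Planchon and Vega \cite{PV} then measured the separation of the two copies
along a single direction. Their main theorem, Theorem~\ref{t1} below, is an
exact formula for the second derivative of the resulting functional in terms of
the Radon transform. Its average over directions gives an estimate found
independently by Colliander, Grillakis and Tzirakis \cite{CGT}.

The proof in \cite{PV} expands the second derivative term by term. The
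shortest proof we know of is outlined in a remark there and carried out by
Ginibre and Velo \cite{GV}. It has three stages. One derives the local
conservation law for momentum, whose stress tensor contains $\Delta|u|^2$. One
inserts the mass and momentum laws into the functional, which produces a fourth
order term and a cross term between the two currents, neither with a pointwise
sign. One then integrates by parts again and regroups the result into squares.
The use of the tensor product $u(x)v(y)$, an idea which \cite{CGT} attributes
to Hassell and Tao, leads to the same terms. Recent treatments such as
\cite{IT,TZ,Wang} also start from the mass and momentum laws.

Here we conjugate one factor. The function $w=u(x)\bar v(y)$ has the same
modulus as the tensor product, so it defines the same functional. Its equation,
however, involves
\[
 \Delta_x-\Delta_y=2\nabla_X\cdot\nabla_z,\qquad X=\frac{x+y}2,\quad z=x-y,
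\]
which is of \emph{first order} in $z$, the only variable on which the weight
depends. Thus $w$ is transported in $z$ with velocity $-2i\nabla_X$, and the
second derivative of the functional is computed as for a free particle: it is
the Hessian of the weight evaluated on the velocity. This has several
consequences.
\begin{itemize}
\item The stress tensor of $u$, the fourth order term and the cross term never
 appear. The kinetic contribution is a single square from the start. The whole
 computation is Section~\ref{s:proof}; Section~\ref{s:just} justifies it at
 finite energy.
\item The same computation gives the identities for two solutions and for
 general weights. On a domain, one Rellich identity supplies the boundary term.
\item The velocity commutes with the weight. The bound for the Morawetz action
 by $\dot H^{1/2}$ norms then reduces to Plancherel's theorem, and it comes out
 in a sharp, Galilean invariant form.
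\end{itemize}

The equation for $w$ is classical. It is the von Neumann equation in the
variables of Wigner \cite{Wigner,LP}, and its Fourier transform in $z$ is the
Wigner equation. Morawetz identities for density matrices appear in \cite{CPT},
and a kinetic interaction estimate in \cite{Moini}. For the linear equation,
Fourier proofs were given by Ozawa and Tsutsumi \cite{OT} when $n=1$, and by
Beltran and Vega \cite{BV} in higher dimensions. The expressions $F$, $G$ below
and the elementary relation \eqref{FG} between them are from \cite{PV}. Our
contribution is to run the nonlinear virial argument directly on the transport
equation, which we have not found in the literature. We do not revisit the
applications of \cite{PV} to well-posedness and scattering.

\section{Main results}

\subsection{The equation in $\R^n$}

Let $n\ge1$, $p\ge1$, $\eps\in\{-1,0,1\}$ and $c_p=\frac{p-1}{p+1}$. When
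$\eps=0$ we take $p=1$. Throughout, $u$ and $v$ are two solutions of
\begin{equation}\label{nls}
 i\partial_tu+\Delta u=\eps|u|^{p-1}u
\end{equation}
on a common open time interval. No class of solutions is specified for the
identities in \cite{PV}. We assume that $u$, and likewise $v$, satisfies
\begin{equation}\label{class}
 u\in C_t(H^1\cap L^{p+1}),\qquad
 \nabla u\in L^2_{t,\mathrm{loc}}(L^r),\qquad
 |u|^p\in L^2_{t,\mathrm{loc}}(L^{r'})
\end{equation}
for some $2\le r<\infty$. With $r=2$, this covers all locally in time bounded
$C_t(H^1)$ solutions, for every $p$. With $r=p+1$, it covers the $H^1$
solutions of the usual Strichartz theory up to the energy critical power
\cite[Chapter~4]{Caz}.

Fix a unit vector $\omega$ and write $\partial_\omega=\omega\cdot\nabla$. The
Radon transform is $R(f)(s)=\int_{\omega^\perp}f(x^\perp+s\omega)\,dx^\perp$,
and $R(f)=f$ if $n=1$, $\omega=1$. We denote by $d\mu=dx^\perp dy^\perp ds$ the
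measure on the set of pairs $x=x^\perp+s\omega$, $y=y^\perp+s\omega$. Set
\begin{align*}
 I_\omega(u,v)&=\int_{x\cdot\omega>y\cdot\omega}
   (x-y)\cdot\omega\;|u|^2(x)|v|^2(y)\,dxdy,\\
 M_\omega(u,v)&=2\Im\int_{x\cdot\omega>y\cdot\omega}
   \big(|v|^2(y)\,\bar u\partial_\omega u(x)
       -|u|^2(x)\,\bar v\partial_\omega v(y)\big)\,dxdy.
\end{align*}
We shall see that $M_\omega$ is $C^1$ in time. If $I_\omega$ is finite at one
time, it is finite at all times and $\partial_tI_\omega=M_\omega$. If it is
not, the results below hold with $\partial_t^2I_\omega$ read as
$\partial_tM_\omega$.

\begin{theorem}[{\cite[Theorem 2.1]{PV}}]\label{t1}
Let $n>1$. Then $\frac14\partial_t^2I_\omega(u,u)=\mathcal L_\omega(u)$, where
\begin{multline}\label{main}
 \mathcal L_\omega(u)=\int|\partial_sR(|u|^2)|^2\,ds
 +\eps\frac{p-1}{p+1}\int R(|u|^2)R(|u|^{p+1})\,ds\\
 +\int|u(x)\partial_\omega u(y)-u(y)\partial_\omega u(x)|^2\,d\mu .
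\end{multline}
In particular $I_\omega(u,u)$ is convex in time if $\eps\ge0$.
\end{theorem}

For two solutions, define
\[
 F=\bar v(y)\nabla u(x)+u(x)\nabla\bar v(y),\qquad
 G=v(y)\nabla u(x)-u(x)\nabla v(y).
\]

\begin{theorem}\label{t2}
For every $n\ge1$,
\begin{equation}\label{two}
 \partial_t^2I_\omega(u,v)=4\int|\omega\cdot F|^2\,d\mu
 +2\eps c_p\int\big(R(|u|^{p+1})R(|v|^2)+R(|u|^2)R(|v|^{p+1})\big)\,ds .
\end{equation}
\end{theorem}

When $n=1$, the first term is $4\int|\partial_x(u\bar v)|^2dx$, and
\eqref{two} is \cite[Theorem 2.2]{PV}. Next come general weights, as in
\cite[Theorem 2.3]{PV}.

\begin{theorem}\label{t3}
Let $\rho\in C^2(\R^n;\R)$ have bounded Hessian $H_\rho$. Suppose that
$I_\rho=\int\rho(x-y)|u|^2(x)|v|^2(y)\,dxdy$ converges absolutely, locally
uniformly in time. Then, as distributions in $t$ and with $\rho$ evaluated at
$x-y$,
\begin{equation}\label{rho}
 \partial_t^2I_\rho=4\int H_\rho(F,\bar F)\,dxdy
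 +2\eps c_p\int\Delta\rho\,
 \big(|u|^{p+1}(x)|v|^2(y)+|u|^2(x)|v|^{p+1}(y)\big)\,dxdy .
\end{equation}
Moreover,
\begin{equation}\label{rhoFG}
 \int H_\rho(F,\bar F)\,dxdy=\int H_\rho(G,\bar G)\,dxdy
 +\int\Delta\rho\;\nabla|u|^2(x)\cdot\nabla|v|^2(y)\,dxdy .
\end{equation}
\end{theorem}

No sign is required of $H_\rho$. In particular all compactly supported $C^2$
weights are allowed, so that \eqref{rho} is a local identity in $x-y$.

\subsection{The equation on a domain}

Let $\Omega\subset\R^n$ have smooth boundary and outward normal $\nu$. Here we
consider strong solutions of the Dirichlet problem for \eqref{nls}, that is,
\[
 u\in C_t(H^2\cap H^1_0(\Omega))\cap C^1_t(L^2(\Omega)),\qquad
 \partial_\nu u\in C_t(L^2(\partial\Omega)).
\]
The last condition is automatic if $\partial\Omega$ is compact. We extend $u$
by zero and keep the notation above.

\begin{theorem}[{\cite[Theorem 2.5]{PV}}]\label{t4}
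Let $\rho_\omega(z)=|z\cdot\omega|$. Then
\begin{equation}\label{dom}
 \frac14\partial_t^2I_\omega(u,u)=\mathcal L_\omega(u)
 -\frac12\int_{\partial\Omega\times\Omega}\nu(x)\cdot\nabla\rho_\omega(x-y)\,
 |\partial_\nu u|^2(x)|u|^2(y)\,dS_x\,dy .
\end{equation}
\end{theorem}

\begin{remark}
We have corrected some numerical factors. The arXiv version of \cite{PV} omits
the $2$ in front of $\eps$ in \eqref{rho}. It also prints \eqref{dom} with
$I_{\rho_\omega}=2I_\omega$ and with both coefficients equal to $1$. The values
given here are the ones consistent with Theorems 2.1 and 2.2 of that paper.
\end{remark}

\section{Applications}

We return to $\R^n$. With $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$, let
\[
 K_\omega(t)=\int|\omega\cdot(\xi-\eta)|\,
 |\hat u(t,\xi)|^2|\hat v(t,\eta)|^2\,d\xi d\eta
 \lesssim\|u\|_{\dot H^{1/2}}^2\|v\|_{L^2}^2+\|u\|_{L^2}^2\|v\|_{\dot H^{1/2}}^2 .
\]

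\begin{proposition}\label{p1}
For $t_1<t_2$,
\begin{equation}\label{apriori}
 \int_{t_1}^{t_2}\partial_t^2I_\omega(u,v)\,dt
 \le2\pi\big(K_\omega(t_1)+K_\omega(t_2)\big).
\end{equation}
If $\eps=0$, then $K_\omega$ is constant and
$\int_\R\partial_t^2I_\omega(u,v)\,dt=4\pi K_\omega$.
\end{proposition}

For $\eps=1$ and $u=v$, inequality \eqref{apriori} bounds the time integral of
each term of \eqref{main}. This is the a priori estimate of \cite{PV}, now with
a right-hand side that is Galilean invariant. The linear case shows that the
constant $2\pi$ cannot be lowered. It also gives the Ozawa--Tsutsumi identity
$\|\partial_x(u\bar v)\|_{L^2_{t,x}}^2=\pi K_\omega$ for $n=1$ and, for $u=v$,
its higher dimensional form $\int\mathcal L_\omega(u)\,dt=\pi K_\omega$ from
\cite{PV,BV}.

\section{Proofs and further developments}

\subsection{The transport equation: proof of Theorems \ref{t1} and \ref{t2}}
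\label{s:proof}

Put $x=X+z/2$ and $y=X-z/2$, so that $dxdy=dXdz$ and
\[
 \nabla_x=\tfrac12\nabla_X+\nabla_z,\qquad \nabla_y=\tfrac12\nabla_X-\nabla_z .
\]
Let $w=u(x)\bar v(y)$, and note that $\nabla_Xw=F$. We regard $w$ as a function
of $(t,z)$ with values in $L^2(dX)$, with scalar product
$\langle a,b\rangle=\int\bar ab\,dX$. Let $P=-i\nabla_X$. Since
$\Delta_x-\Delta_y=2\nabla_X\cdot\nabla_z$, equation \eqref{nls} gives
\begin{equation}\label{transport}
 \partial_tw+2P\cdot\nabla_zw=-iQw,\qquad
 Q=\eps\big(|u|^{p-1}(x)-|v|^{p-1}(y)\big).
\end{equation}

Let $B$ be either $1$ or $P_k$. Pair \eqref{transport} with $Bw$ and take twice
the real part. The operators $B$ and $BP_l$ are symmetric and independent of
$(t,z)$, so the product rule gives
\begin{equation}\label{rule}
 \partial_t\langle w,Bw\rangle
 +2\sum_l\partial_{z_l}\langle P_lw,Bw\rangle=2\Im\langle Bw,Qw\rangle .
\end{equation}
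For $B=1$ the right-hand side is zero, since $Q$ is real. For $B=P_k$ it is
$\int Q\,\partial_{X_k}|w|^2dX$. Let $A_1=|u|^{p+1}(x)|v|^2(y)$ and
$A_2=|u|^2(x)|v|^{p+1}(y)$. By the chain rule,
\[
 Q\nabla_X|w|^2=\eps\big(\tfrac2{p+1}\nabla_x+\nabla_y\big)A_1
 -\eps\big(\nabla_x+\tfrac2{p+1}\nabla_y\big)A_2 .
\]
Integration in $X$ turns $\nabla_x$ into $\nabla_z$ and $\nabla_y$ into
$-\nabla_z$. Hence
\begin{equation}\label{pressure}
 \int Q\nabla_X|w|^2\,dX=-\nabla_z\Pi,\qquad \Pi=\eps c_p\int(A_1+A_2)\,dX .
\end{equation}
In terms of the real quantities
\[
 N=\langle w,w\rangle,\qquad J_k=2\langle w,P_kw\rangle,\qquad
 T_{kl}=4\langle P_kw,P_lw\rangle+2\delta_{kl}\Pi,
\]
the two cases of \eqref{rule} therefore read
\begin{equation}\label{laws}
 \partial_tN+\dive_zJ=0,\qquad \partial_tJ+\dive_zT=0 .
\end{equation}

Now $I_\omega=\int(z\cdot\omega)_+N\,dz$. Testing the first equation against
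$(z\cdot\omega)_+$ and the second against $\omega\mathbf 1_{z\cdot\omega>0}$,
we get
\begin{equation}\label{test}
 \partial_tI_\omega=\int_{z\cdot\omega>0}\omega\cdot J\,dz=M_\omega,\qquad
 \partial_tM_\omega=\int_{z\cdot\omega=0}T(\omega,\omega)\,dz^\perp .
\end{equation}
Since $Pw=-iF$ and $dz^\perp dX=d\mu$, the last formula is Theorem~\ref{t2}.

Theorem~\ref{t1} is the case $u=v$, written with $G$ in place of $F$. Indeed,
complex numbers satisfy
$|a'\bar b+a\bar b'|^2-|a'b-ab'|^2=4\Re(\bar aa')\Re(\bar bb')$, so
\begin{equation}\label{FG}
 |\omega\cdot F|^2=|\omega\cdot G|^2
 +\partial_\omega|u|^2(x)\,\partial_\omega|v|^2(y).
\end{equation}
For $u=v$, the $d\mu$ integral of the last term is
$\int|\partial_sR(|u|^2)|^2ds$. \qed

\subsection{Justification at finite energy}\label{s:just}

We check that \eqref{rule}, \eqref{pressure} and \eqref{test} hold under
\eqref{class}. The first two are understood in the sense of distributions.

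\medskip\noindent\emph{Formula \eqref{rule}.}
Let $f=\eps|u|^{p-1}u$ and $g=\eps|v|^{p-1}v$, and let a subscript $\delta$
denote mollification in space. Then $w_\delta=u_\delta(x)\bar v_\delta(y)$
belongs to $C^1_t(H^m)$ for all $m$. It solves \eqref{transport} with $Qw$
replaced by $h_\delta=f_\delta(x)\bar v_\delta(y)-u_\delta(x)\bar g_\delta(y)$,
so it satisfies \eqref{rule} with the same replacement. The left-hand side
passes to the limit because $w_\delta\to w$ in $C_t(H^1)$. On the right,
$\overline{Bw_\delta}\,h_\delta$ is a finite sum of products of a function of
$x$ and a function of $y$. Up to conjugation and exchange of $u$ and $v$, one
factor is $\bar u_\delta f_\delta$ or $\partial_k\bar u_\delta f_\delta$, which
converges in $L^1_{t,\mathrm{loc}}(L^1)$ by \eqref{class} and H\"older's
inequality. The other is $|v_\delta|^2$ or $\bar v_\delta\partial_kv_\delta$,
which converges in $C_t(L^1)$. This proves \eqref{rule}.

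\medskip\noindent\emph{Formula \eqref{pressure}.}
For almost every $t$ we have $|u|^p|\nabla u|\in L^1$, and likewise for $v$.
Hence $A_1,A_2\in W^{1,1}(\R^{2n})$ and the chain rule applies.

\medskip\noindent\emph{Formula \eqref{test}.}
We have $N,J,T\in C_t(L^1)$, so \eqref{laws} may be tested against any bounded
Lipschitz function of $z$. Take $\phi_L=\min((z\cdot\omega)_+,L)$, and let
$\tau(t,\sigma)$ be the integral of $T(\omega,\omega)$ over the hyperplane
$z\cdot\omega=\sigma$. Then
\[
 \Big[\int\phi_LN\Big]_{t_1}^{t_2}
 =\int_{t_1}^{t_2}\!\int_{0<z\cdot\omega<L}\omega\cdot J\,dzdt,\qquad
 \Big[\int\frac{\phi_L}L\,\omega\cdot J\Big]_{t_1}^{t_2}
 =\int_{t_1}^{t_2}\frac1L\int_0^L\tau\,d\sigma dt .
\]
Letting $L\to\infty$ in the first equality proves the assertions on $I_\omega$,
by monotone convergence. Letting $L\to0$ in the second proves the formula for
$\partial_tM_\omega$, provided that $\tau$ is continuous.

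To see that it is, view $u$ and $v$ as functions of $s$ with values in
$L^2(\omega^\perp)$. They lie in $C_t(H^1_s)\subset C_t(C_{0,s})$, and
\begin{multline*}
 \tau(t,\sigma)=4\int\big\|\partial_su(s+\sigma)\otimes\bar v(s)
   +u(s+\sigma)\otimes\partial_s\bar v(s)\big\|^2ds\\
 +2\eps c_p\int\big(R(|u|^{p+1})(s+\sigma)\,\|v(s)\|^2
   +\|u(s+\sigma)\|^2\,R(|v|^{p+1})(s)\big)\,ds .
\end{multline*}
Each product has one factor in $C_t(C_{0,s})$. The other is in $C_t(L^2_s)$ on
the first line and in $C_t(L^1_s)$ on the second. Translations act continuously
on these spaces, so $\tau$ is continuous. The same bounds show that every term
in \eqref{main} is finite. \qed

\subsection{General weights: proof of Theorem \ref{t3}}

By \eqref{laws}, $\partial_t^2N=\sum_{k,l}\partial_k\partial_lT_{kl}$. Test this
against $\chi(z/L)\rho(z)$, where $\chi\in C_c^\infty$ equals $1$ near the
origin. As $L\to\infty$, the Hessians of these weights stay bounded and converge
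pointwise to $H_\rho$. Dominated convergence gives \eqref{rho}.

Diagonalizing $H_\rho$ and applying \eqref{FG} to each eigenvector, we find
\[
 H_\rho(F,\bar F)-H_\rho(G,\bar G)=H_\rho\big(\nabla|u|^2(x),\nabla|v|^2(y)\big).
\]
Since $N$ is the correlation of $|u|^2$ and $|v|^2$, we have
$\int\partial_k|u|^2(x)\partial_l|v|^2(y)\,dX=-\partial_k\partial_lN$, and this
function is integrable. Thus \eqref{rhoFG} amounts to
$\int\sum_{k,l}\partial_k\partial_l\rho\,\partial_k\partial_lN
=\int\Delta\rho\,\Delta N$. This holds for compactly supported $\rho$ by
integration by parts, and in general by the same truncation. \qed

\subsection{The boundary term: proof of Theorem \ref{t4}}

Let $u,v$ be two strong Dirichlet solutions. The equation gives
$|u|^p\in C_t(L^2)$, so their extensions by zero satisfy the bounds
\eqref{class} with $r=2$. In particular \eqref{pressure} holds and $\tau$ is
continuous. The current $\Im(\bar u\nabla u)$ vanishes on $\partial\Omega$, so
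$\partial_t|u|^2=-2\dive\Im(\bar u\nabla u)$ on all of $\R^n$, and likewise for
$v$. Hence the first equation of \eqref{laws} is unchanged.

For the second, write $D=\nabla_x+\nabla_y$ and $E=\nabla_x-\nabla_y$, so that
$\partial_tw=iE\cdot Dw-iQw$ in $\Omega^2$. Let $\phi\in C_c^\infty(\R^n;\R)$
be evaluated at $x-y$. Then $D\phi=0$, so $\phi P_k$ is symmetric on
$H^1_0(\Omega^2)$. By \eqref{pressure},
\[
 \partial_t\int\phi J_k\,dz=4\Re\int_{\Omega^2}\phi\,\overline{P_kw}\,\partial_tw
 =-4\Re\int_{\Omega^2}\phi\,D_k\bar w\,E\cdot Dw+2\int\partial_k\phi\,\Pi\,dz .
\]
We apply the divergence theorem to the Rellich identity
\[
 2\Re(D_k\bar w\,E\cdot Dw)=E\cdot\Re(D_k\bar w\,Dw)
 +D\cdot\Re(D_k\bar w\,Ew)-D_k\Re(D\bar w\cdot Ew),
\]
whose fluxes are in $W^{1,1}(\Omega^2)$ and have integrable traces. Since
$D\phi=0$ and $E\phi=2\nabla\phi$, only the first flux contributes in the
interior. On $\partial\Omega\times\Omega$ we have
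$Dw=Ew=\nu\,\partial_\nu u\,\bar v$, and on $\Omega\times\partial\Omega$ we
have $Dw=-Ew=\nu\,u\,\partial_\nu\bar v$. On either face the last two fluxes
cancel. Therefore
\begin{multline*}
 \partial_t\int\phi J_k\,dz=\int\sum_l\partial_l\phi\,T_{kl}\,dz
 -2\int_{\partial\Omega\times\Omega}\phi\,\nu_k(x)|\partial_\nu u|^2(x)|v|^2(y)\,dS_xdy\\
 +2\int_{\Omega\times\partial\Omega}\phi\,\nu_k(y)|u|^2(x)|\partial_\nu v|^2(y)\,dxdS_y .
\end{multline*}
Multiply by $\omega_k$, sum over $k$, and pass to
$\phi=\mathbf 1_{z\cdot\omega>0}$ as in Section~\ref{s:just}. For $u=v$,
exchange $x$ and $y$ in the last integral. The two boundary terms then combine
into one, with weight
$-2\,\nu(x)\cdot\omega\,\sgn((x-y)\cdot\omega)
=-2\,\nu(x)\cdot\nabla\rho_\omega(x-y)$. Dividing by $4$ gives \eqref{dom}. \qed

\subsection{The a priori bound: proof of Proposition \ref{p1}}

Let $\tilde w(t,z,\zeta)$ be the Fourier transform of $w$ in $X$. Then $P$ acts
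as multiplication by $2\pi\zeta$. The frequency $\zeta$ of $u(x)\bar v(y)$ is
$\xi-\eta$, so Plancherel's theorem gives
$\int|\omega\cdot\zeta||\tilde w|^2dzd\zeta=K_\omega$. By \eqref{laws},
$\int J\,dz$ is conserved. Hence $M_\omega$ differs by a constant from
\[
 m(t)=\frac12\int\sgn(\omega\cdot z)\,\omega\cdot J\,dz
 =2\pi\int\sgn(\omega\cdot z)\,(\omega\cdot\zeta)\,|\tilde w|^2\,dzd\zeta .
\]
Clearly $|m|\le2\pi K_\omega$, which proves \eqref{apriori}. If $\eps=0$, then
\eqref{transport} gives $\tilde w(t,z,\zeta)=\tilde w(0,z-4\pi t\zeta,\zeta)$.
So $K_\omega$ is constant, and by dominated convergence
\[
 m(t)=2\pi\int\sgn(\omega\cdot z+4\pi t\,\omega\cdot\zeta)\,
 (\omega\cdot\zeta)\,|\tilde w(0,z,\zeta)|^2\,dzd\zeta
 \longrightarrow\pm2\pi K_\omega\quad\text{as }t\to\pm\infty .
\]
This gives $\int_\R\partial_t^2I_\omega\,dt=4\pi K_\omega$. \qed

\end{document}
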